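# What is the fractal dimension of the survival probability of a strongly kicked rotor?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the parametric fluctuations of the survival probability of the open δ-kicked rotor with random kinetic phases, for strong kicks. As a function of the kicking period and the quasimomentum, the rescaled survival probability converges to a Gaussian field, which we compute. After many kicks this field is fractal and obeys a two-parameter scaling law determined by the Brownian excursion. Its graph has dimension 15/8 along the period and 11/6 along the quasimomentum. Averaging over a quasimomentum distribution of correlation dimension $d$ gives the dimension $(15-3d)/8$, hence 3/2 for a smooth atomic cloud. This answers, for the random-phase rotor in the diffusive regime, a question of Tomadin, Mannella and Wimberger. All results are proved.

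## 1. Introduction

Cold atoms in a pulsed optical lattice realise the quantum kicked rotor with very good control of the pulse timing. Tomadin, Mannella and Wimberger [1] proposed to use this control to observe fractal fluctuations of a transport quantity. Their simulations of the survival probability as a function of the kicking period $\tau$ gave a dimension $1.6\pm0.1$ at fixed quasimomentum $\beta$, and values between 1.1 and 1.5 after averaging over $\beta$. They left open whether there is a universal scaling law in both parameters that also predicts the averaged curves.

In this paper we derive such a law. The evolution over one period is

$$
U=K\,e^{-i\tau(\hat n+\beta)^2/2-i\phi_{\hat n}},\qquad K=e^{-ik\cos\theta},\qquad \hat n=-i\partial_\theta . \tag{1}
$$

The phases $\phi_n$ are independent and uniform on $[0,2\pi)$. They are drawn once and are the same for all kicks, all $\tau$ and all $\beta$. This is the usual random-phase form of the rotor, in which the pseudo-random kinetic phases are made random [2]. As in [1], the atom starts at $n=0$ and is absorbed at $n\le-1$. With $\hat P$ the projection on $n\ge0$, the survival probability after $t$ kicks is

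$$
P_t=\|(\hat PU)^t\delta_0\|^2 .
$$

Our setting differs from that of [1] in two ways. The model there has $\phi_n=0$. We also take $k\to\infty$ before $t\to\infty$, so we describe the diffusive regime, whereas the simulations of [1] are in the localised regime. We do not claim to derive the values fitted there.

After reviewing earlier theories (section 2) and fixing the scaling regime (section 3), we prove the Gaussian limit (section 4) and find its dimensions at fixed quasimomentum (section 5). Section 6 treats the atomic ensemble and a pulse sequence that needs no artificial phases. Section 7 concludes.

## 2. Earlier theories of fractal fluctuations

Semiclassical theory relates parametric correlations to the distribution of the phase accumulated along classical paths [3]. Ketzmerick [4] deduced that a decay $t^{-a}$ gives fractal conductance curves of dimension $2-a/2$. Casati, Guarneri and Maspero [5] carried this over to survival probabilities. Benenti *et al* [6] found numerically that the rule also describes the localised rotor. Guarneri and Terraneo [7] explained this from statistical assumptions on the resonances, and Facchini *et al* [8] reported multifractal corrections. These results rest on simulations or on hypotheses about the spectrum or the signal. We know of no earlier derivation of a fractal limit from the quantum evolution, and of no formula for the effect of averaging over $\beta$.

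The mechanism below is that of [3–5]: long paths produce fine structure. The decay exponent alone, however, does not fix the dimension. Here $P_t\sim t^{-1/2}$, for which the rule $2-a/2$ would give 7/4. But along a diffusive path of duration $s$ the phases conjugate to $\tau$ and $\beta$ grow like $s^2$ and $s^{3/2}$, and this changes the answer.

Our separation of ladder terms from oscillating terms follows the strategy of derivations of kinetic equations [9]. We need it at the order of the fluctuations rather than of the mean.

## 3. Choice of the scaling regime

Below, $c$ and $C$ are positive constants, and $\asymp$ means equality up to such factors. Constants may depend on $t$ in section 4, but not in sections 5 and 6.1.

### 3.1. The control parameters

Fix $\tau_0>0$ and $\beta_0$, and set

$$
\sigma=k^2(\tau-\tau_0),\qquad b=k(\tau\beta-\tau_0\beta_0),\qquad \lambda=(\sigma,b).
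$$

Up to a global phase, the free factor in (1) is $F=z_n e^{-i(\sigma x^2/2+bx)}$, where $x=n/k$ and the $z_n$ are independent and uniform on the unit circle. For bounded $\lambda$ we have $b=k\tau_0(\beta-\beta_0)+O(1/k)$. In the limit, a scan of $\tau$ at fixed $\beta$ is therefore a scan of $\sigma$ at fixed $b$.

### 3.2. The classical walk and the opening

Let $X_j$ be the random walk from 0 with steps $\sin\theta_j$, the angles being independent and uniform. The step density is $r(x)=1/(\pi\sqrt{1-x^2})$. Put

$$
S_j(x)=\mathbb P(x+X_i\ge0\text{ for }0\le i\le j),\qquad V_j(y)=\operatorname{Var}S_j(y+\sin\theta).
$$

By Sparre Andersen's theorem [10], $q_j:=S_j(0)=\binom{2j}{j}4^{-j}\sim(\pi j)^{-1/2}$.

Consider pairs of non-negative paths $x,x'$ of length $s$ that start at 0 and end at the same point $y$. Let $\nu_s$ be the measure on such pairs with density

$$
\prod_{j=1}^s r(x_j-x_{j-1})\,r(x'_j-x'_{j-1})
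$$

with respect to the $2s-1$ free coordinates. It is finite for $s\ge2$, because $r\in L^{4/3}$ gives $r*r\in L^2$. Define

$$
A_1=\sum_{j\le s}(x_j-x_j'),\qquad A_2=\tfrac12\sum_{j\le s}(x_j^2-x_j'^2),\qquad W_{t,s}(y)=\frac{V_{t-s-1}(y)}{q_t^2},
$$

and write $\lambda\cdot A=\sigma A_2+bA_1$.

A second absorbing edge at $n_2\ge(t+1)k$ would not affect our limits. Since $\|e^{a\hat n}Ke^{-a\hat n}\|=e^{k\sinh a}$, the amplitude reaching it is at most $e^{tk\sinh a-an_2}$. For small $a>0$ this is exponentially small in $k$.

### 3.3. The kick

The matrix elements of $K$ are $K_{n-m}$, with $K_l=(-i)^lJ_l(k)$. Let $p(l)=|K_l|^2$. We use the standard bounds [11]

$$
p(l)\le Ck^{-1/2}\big(|k-|l||+k^{1/3}\big)^{-1/2}\quad(|l|\le2k),\qquad |K_l|\le e^{k\sinh a-a|l|}\quad(a>0).
$$

Summing them gives, for $1\le\alpha<2$,

$$
\|p\|_\infty\le Ck^{-2/3},\qquad \|p\|_2^2\le Ck^{-1}\ln k,\qquad \|p\|_\alpha\le C_\alpha k^{1/\alpha-1}, \tag{2}
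$$

$$
\limsup_{k\to\infty}\,k^{1/4}\,\|p\,1_{|l|>(1-\epsilon)k}\|_{4/3}\le C\epsilon^{1/4}. \tag{3}
$$

The bounds (2) also hold for $\tilde p(l)=(1+|l|/k)^8p(l)$. For $x=l/k$ with $|x|\le1-\epsilon$, stationary phase gives

$$
K_l=\sqrt{\frac{r(x)}{2k}}\Big[e^{-ikf(x)+i\pi/4}+(-1)^le^{ikf(x)-i\pi/4}\Big]+O(k^{-3/2}). \tag{4}
$$

Here $f(x)=\sqrt{1-x^2}+x\arcsin x$ is even and $f''>0$. Under $p$, the variable $l/k$ converges in law to $\sin\theta$.

## 4. The fluctuation field at a fixed number of kicks

**Theorem 1.** *Fix $t\ge3$ and let $k\to\infty$. Then $P_t\to q_t$ in mean square. The field*

$$
Z_{k,t}(\lambda)=\sqrt k\;\frac{P_t(\lambda)-P_t(0)}{q_t}
$$

*converges in law, locally uniformly in $\lambda\in\mathbb R^2$, to a centred Gaussian field $Z_t$ with stationary increments. Second moments also converge, and*

$$
\gamma_t(\lambda):=\mathbb E\,[Z_t(\lambda'+\lambda)-Z_t(\lambda')]^2=2\sum_{s=2}^{t-1}\int W_{t,s}(y)\,[1-\cos(\lambda\cdot A)]\,d\nu_s . \tag{5}
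$$

### 4.1. Removing the classical part

Let $S^k_j(n)$ be the analogue of $S_j$ for the lattice walk with step law $p$. Let $B^{(j)}$ be the off-diagonal part of $K^*S_j^k(\hat n)K$. The diagonal part equals $S^k_{j+1}(n)$ for $n\ge0$. With $\psi_s=(\hat PU)^s\delta_0$ we therefore have

$$
\langle\psi_{s+1},S^k_{t-s-1}\psi_{s+1}\rangle=\langle\psi_s,S^k_{t-s}\psi_s\rangle+Y_s,\qquad Y_s=\langle F\psi_s,B^{(t-s-1)}F\psi_s\rangle .
$$

Since $Y_0=0$, summing over $s$ gives the exact identity

$$
P_t(\lambda)=S_t^k(0)+\sum_{s=1}^{t-1}Y_s(\lambda). \tag{6}
$$

Expanding in non-negative lattice paths $\mathbf n,\mathbf m$ of length $s$ from 0,

$$
Y_s=\sum_{\mathbf n,\mathbf m}a(\mathbf n)\overline{a(\mathbf m)}\,B_{m_sn_s}\,z_{\mathbf n}\bar z_{\mathbf m}\,e^{-i\lambda\cdot A(\mathbf n/k,\mathbf m/k)}, \tag{7}
$$

where $a(\mathbf n)=\prod_jK_{n_j-n_{j-1}}$ and $z_{\mathbf n}=\prod_{j\ge1}z_{n_j}$. We call $\mathbf n$ the forward path and $\mathbf m$ the conjugate path.

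**Lemma 1.** *For $B=B^{(j)}$:*

*(a) $\sum_m|B_{mn}|^2\le1$, and this sum tends to $V_j(y)$ when $n/k\to y$.*

*(b) $\sum_{|m-n|>M}|B_{mn}|^2\le CM^{-1/6}$ for $1\le M\le k$.*

*(c) $\kappa:=\sup_{v,u}\sum_n\tilde p(n-v)|B_{nu}|=o(k^{-1/2})$.*

*Proof.* Write $S=S_j^k$. It is non-decreasing with values in $[0,1]$.

(a) By unitarity of $K$, the sum is the variance of $S(n+l)$ under $p(l)$. Now use the convergence in law of the steps.

(b) Let $\bar S(n)=L^{-1}\sum_{i=0}^{L-1}S(n+i)$. Then $0\le\bar S-S\le1$ and $\sum_n(\bar S-S)\le L$. Hölder's inequality gives

$$
\|(\bar S-S)K\delta_n\|^2\le\|p\|_{3/2}L^{1/3}\le C(L/k)^{1/3}.
$$

Neighbouring values of $\bar S$ differ by at most $1/L$, so

$$
\|[\hat n,K^*\bar SK]\|=k\,\|[\sin\theta,\bar S]\|\le k/L .
$$

The sum in (b) is therefore at most $C(L/k)^{1/3}+2(k/LM)^2$. Take $L=\lceil kM^{-1/2}\rceil$.

(c) By (b), $\kappa\le(2M+1)\|\tilde p\|_\infty+C\|\tilde p\|_2M^{-1/12}$. Take $M=k^{1/12}$ and use (2). ∎

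### 4.2. A mean-square bound

**Lemma 2.** *Let $w(\mathbf n)=\prod_{j\le s}p_j(n_j-n_{j-1})$ with $0\le p_j\le C\tilde p$, and let $\varrho=p_1*\dots*p_s$. Let $w',\varrho'$ be of the same form. Let $D$ be symmetric with $0\le D_{mn}\le|B_{mn}|$, and put $\eta^2=\sup_n\sum_mD_{mn}^2$. If*

$$
|c(\mathbf n,\mathbf m)|\le\sqrt{w(\mathbf n)w'(\mathbf m)}\,D_{m_sn_s},
$$

*then*

$$
\mathbb E\Big|\sum c(\mathbf n,\mathbf m)z_{\mathbf n}\bar z_{\mathbf m}\Big|^2\le C\eta^2\|\varrho\|_2\|\varrho'\|_2+C\kappa^2 .
$$

*Proof.* The mean of $z_{\mathbf n}z_{\mathbf m'}\bar z_{\mathbf m}\bar z_{\mathbf n'}$ vanishes unless the list $(\mathbf m,\mathbf n')$ is a permutation of $(\mathbf n,\mathbf m')$. Fix one of the $(2s)!$ permutations. Bound the product of square roots by $\frac12[w(\mathbf n)w'(\mathbf m')+w(\mathbf n')w'(\mathbf m)]$. The two resulting sums have the same form. The first is

$$
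\sum_{\mathbf n,\mathbf m'}w(\mathbf n)\,w'(\mathbf m')\,D_{u\,n_s}D_{m'_s\,u'},
$$

where $u$ and $u'$ are two of the $2s$ summation variables. It vanishes if $u$ is $n_s$ or $u'$ is $m'_s$, because $D$ has zero diagonal. Three cases remain.

- If $u'$ is not $n_s$, sum first over $n_s$ and then over $m'_s$. Each sum gives at most $C\kappa$, and the other sums are bounded.
- If $u$ is not $m'_s$, do the same in the opposite order.
- Otherwise the sum is $\sum\varrho(n)\varrho'(m)D_{mn}^2$, which is at most $\eta^2\|\varrho\|_2\|\varrho'\|_2$ by Schur's test. ∎

We draw three consequences.

*Size and tightness.* For $s\ge2$, Young's inequality gives $\|\varrho\|_2\le C\|\tilde p\|_{4/3}^2\le Ck^{-1/2}$. Up to two $\lambda$-derivatives of (7) only replace $p$ by $C\tilde p$. So $\sqrt k\,Y_s$ and its first two derivatives are bounded in mean square, uniformly in $\lambda$.

*The term $s=1$.* Here $\mathbb EY_1^2\le Ck^{-1}\ln k$. For its first and second derivatives we may take $D_{mn}=|B_{mn}|\min(1,|m-n|/k)$. Lemma 1(b) with $M=\sqrt k$ gives $\eta^2\le Ck^{-1/12}$. These derivatives therefore have mean square $o(1/k)$, and $Y_1$ does not contribute to the limit of $Z_{k,t}$.

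It follows from (6) that $P_t\to q_t$. Moreover $Z_{k,t}$ is tight, because the Sobolev space $H^2$ of a disc embeds compactly in the continuous functions.

*Truncation.* For $s\ge2$, set $B_{mn}=0$ for $|m-n|>M$ and $K_l=0$ for $|l|>(1-\epsilon)k$ in (7). Make these changes one factor at a time. By Lemma 2, Lemma 1(b) and (3), the change in $\sqrt k\,Y_s$ has limiting mean square at most

$$
C(M^{-1/6}+\epsilon^{1/4}). \tag{8}
$$

### 4.3. Moments

Fix $M$ and $\epsilon$. Consider the mean of a product of $N$ truncated increments $\sqrt k\,[Y_{s_i}(\lambda_i)-Y_{s_i}(0)]$ with $s_i\ge2$. Put $R=\sum s_i$. By (4), each term in the path expansion is $O(k^{N/2-R})$, and each site has $O(k)$ possible values. A term survives the average only if a permutation $\pi$ identifies the $R$ conjugate sites with the $R$ forward sites.

**Step 1: the end points pair up.** For each $i$, draw an arrow from the end of the forward path $\mathbf n^i$ to the forward site identified with the end of $\mathbf m^i$. The two ends of an arrow differ by at most $M$ and are not equal. At most one arrow enters or leaves each site. The $N$ arrows thus form chains, and cycles of length at least two.

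The number of freely varying sites is $R-N$ plus the number of cycles. The contribution of $\pi$ is therefore $o(1)$ unless the arrows form $N/2$ two-cycles. In that case the factors are grouped in pairs $\{i,i'\}$, with $\mathbf m^i$ ending where $\mathbf n^{i'}$ ends and vice versa.

Configurations that belong to several permutations have two equal forward sites. They have fewer than $R-N/2$ free sites and are negligible.

**Step 2: oscillating terms vanish.** Fix such a $\pi$, and fix the offset between the two end points in each pair. Merge these two points into one vertex. We obtain a graph whose edges are the steps of all the paths. It has the root 0, $N/2$ end vertices and $R-N$ interior vertices. Each interior vertex lies on exactly one forward path and one conjugate path. Every edge has an interior endpoint, because $s_i\ge2$.

Inserting (4) gives, up to $o(1)$, finitely many sums

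$$
k^{-(R-N/2)}\sum_{\mathbf v}\beta_k(\mathbf v)\,g(\mathbf v/k)\,e^{ik\Phi(\mathbf v/k)},\qquad \Phi(x)=\sum_{\{u,v\}}c_{uv}f(x_u-x_v)+\text{linear terms}. \tag{9}
$$

Here $\mathbf v$ lists the positions of the non-root vertices. The function $g$ is Riemann integrable, with compact support in the region where $\Phi$ is smooth. The factor $\beta_k$ is a product of entries of $B$, so it is bounded and depends only on the end vertices. The integer $c_{uv}$ has the parity of the number of edges joining $u$ and $v$.

Suppose that some $c_{uv}\neq0$, and let $u$ be an interior endpoint. If $c_{uv'}\ne0$ for a non-root vertex $v'$, then $\partial_{v'}\partial_u\Phi=-c_{uv'}f''\ne0$. Otherwise $\partial_u^2\Phi=c_{u0}f''\neq0$. In both cases $e^{i\partial_u\Phi}\ne1$ almost everywhere.

Shifting the position of $u$ by one shows that (9) tends to zero when $g=\chi\,(e^{i\partial_u\Phi}-1)$, with $\chi$ continuous and compactly supported. Such functions approximate our $g$ in $L^1$. Hence (9) tends to zero.

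**Step 3: only ladders remain.** By Step 2, every pair of vertices must be joined by an even number of edges. At an interior vertex, the conjugate path must then have the same two neighbours as the forward path. By induction from the root, each forward path is followed by one conjugate path all the way to its end vertex. For a pair $\{i,i'\}$ there are two possibilities.

- The path $\mathbf m^i$ follows $\mathbf n^i$. The two differ only in their last site, so the increment factor $e^{-i\lambda_i\cdot A}-1$ is $O(1/k)$. The term vanishes in the limit.
- We have $\mathbf m^i=\mathbf n^{i'}$ and $\mathbf m^{i'}=\mathbf n^i$, so $s_i=s_{i'}=s$. Each step carries $|K_l|^2$, whose non-oscillating part is $r(l/k)/k$. The sum over the offset gives $\sum_{0<|m-n|\le M}|B_{mn}|^2$.

In the second case the sum factorises over the pairs. Up to $o(1)$, the $N$th moment is therefore the sum over pairings of products of second moments. Every subsequential limit of the truncated increments is thus centred Gaussian.

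By Lemma 1, as $M\to\infty$ and $\epsilon\to0$ the limiting second moments tend to

$$
\delta_{s_is_{i'}}\int V_{t-s-1}(y)\,(e^{-i\lambda_i\cdot A}-1)(e^{i\lambda_{i'}\cdot A}-1)\,d\nu_s .
$$

Exchanging $x$ and $x'$ changes the sign of $A$, so this expression is real. After summing over $s$ and dividing by $q_t^2$, it equals $\frac12[\gamma_t(\lambda_i)+\gamma_t(\lambda_{i'})-\gamma_t(\lambda_i-\lambda_{i'})]$. Together with (8) and tightness, this proves Theorem 1. ∎

## 5. Results for fixed quasimomentum

**Theorem 2.** *As $t\to\infty$, $Z_t$ converges in law, locally uniformly, to a Gaussian field $Z_\infty$. Its increment variance $\gamma_\infty$ is given by (5) with $W_{t,s}$ replaced by the function $W_\infty$ of section 5.1.*

*(a) Let $t\le\infty$ and $s_*=\min(t,|\sigma|^{-1/2},|b|^{-2/3})$. If $s_*$ is finite and exceeds an absolute constant, then*

$$
\gamma_t(\sigma,b)\asymp\sigma^2s_*^{7/2}+b^2s_*^{5/2}.
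$$

*In particular, $\gamma_t\asymp|\sigma|^{1/4}+|b|^{1/3}$ when $s_*<t$.*

*(b) Let $e$ be the normalised Brownian excursion, and for $m=1,2$ let $\mathcal A_m=\frac1m\int_0^1[e(w/2)^m-e(1-w/2)^m]\,dw$. Then*

$$
\lim_{\epsilon\to0}\frac{\gamma_\infty(\epsilon^4\sigma,\epsilon^3b)}{\epsilon}=\sqrt{\frac2\pi}\int_0^\infty\mathbb E\big[1-\cos(\sigma u^2\mathcal A_2+bu^{3/2}\mathcal A_1)\big]\frac{du}{u^{3/2}} . \tag{10}
$$

*(c) Almost surely, the graph of $\sigma\mapsto Z_\infty(\sigma,0)$ has dimension $15/8$, and that of $b\mapsto Z_\infty(0,b)$ has dimension $11/6$.*

Dimension means both Hausdorff and box-counting dimension over a bounded interval. At finite $k$ and $t$ the curves are smooth. They approximate the fractal limit uniformly.

### 5.1. Estimates for the walk

To prepare for section 6, we include a probability measure $\mu$ on the $b$ axis. Let $\hat\mu$ be its Fourier transform, and let

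$$
I_\mu(\delta)=(\mu\times\mu)\{|b-b'|\le\delta\}
$$

be its correlation integral. Divide the line into cells of length $\delta$ with masses $\mu_i$. Then $\sum\mu_i^2\le I_\mu(\delta)$, and consequently

$$
I_\mu(L\delta)\le CL\,I_\mu(\delta)\qquad(L\ge1). \tag{11}
$$

*Position and area.* Let $g_n(x,a)$ be the joint density of $X_n$ and $\sum_{j\le n}X_j$. Its Fourier transform is $\prod_{j\le n}J_0(\xi+j\zeta)$, and $|J_0(u)|\le(1+cu^2)^{-1/4}$. For $n\ge16$, at least half of the indices satisfy $|\xi+j\zeta|\ge c(|\xi|+n|\zeta|)$. Therefore

$$
|\hat g_n(\xi,\zeta)|\le(1+cn\xi^2)^{-1}(1+cn^3\zeta^2)^{-1}.
$$

Fourier inversion shows that $g_n\le Cn^{-2}$. It also shows that $n^2g_n(\sqrt n\,x,n^{3/2}a)$ tends uniformly to a non-degenerate Gaussian density. Writing $|\hat\mu|^2$ as a double integral and using (11), we get, for all $x$ and $a_0$,

$$
\int g_n(x,a)\,|\hat\mu(a+a_0)|^2\,da\le Cn^{-1/2}\iint\frac{\mu(db)\,\mu(db')}{1+cn^3(b-b')^2}\le Cn^{-1/2}I_\mu(n^{-3/2}). \tag{12}
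$$

Let $\rho_i$ be the distribution of $X_i$ restricted to walks that stay non-negative, with $\rho_0=\delta_0$. Imposing non-negativity only on the first half of the walk shows that $\rho_i$ has density at most $C/i$ for $i\ge32$.

*The weight $W$.* The function $S_j$ is the distribution function of $M_j=-\min_{0\le i\le j}X_i$. Splitting the walk at its minimum gives

$$
\mathbb P(M_j\in Q)=\sum_{i\le j}\rho_i(Q)\,q_{j-i}.
$$

The sum $\sum_i\rho_i$ is the renewal measure of the ladder heights [10], so it is uniformly bounded on intervals $Q$ of length 2. Treating $i\le j/2$ and $i>j/2$ separately gives

$$
\Delta_j(y):=S_j(y+1)-S_j(y-1)\le C(j+1)^{-1/2}.
$$

Since $V_j\le\Delta_j^2$ and $\int\Delta_j\,dy=2$,

$$
\sup V_j\le C(j+1)^{-1},\qquad\int V_j^2\,dy\le C(j+1)^{-3/2}. \tag{13}
$$

For a lower bound, let $y\ge1$ and stop the walk when it first falls below $-(y-\frac12)$. It overshoots by at most 1, and with probability at least $q_j$ it goes no lower until time $j$. Hence

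$$
S_j(y+\tfrac12)-S_j(y-\tfrac12)\ge q_j\,\mathbb P(M_j>y-\tfrac12).
$$

The square of the left side is at most $9V_j(y)$. By the central limit theorem, for large $t$,

$$
W_{t,s}(y)\ge c\qquad\text{if } s\le t/2\text{ and }1\le y\le\sqrt{t/3}. \tag{14}
$$

Finally, $S_j(x)/q_j$ tends to the renewal function $h(x)=\sum_i\rho_i([0,x])$ [12]. For fixed $s$, the weight $W_{t,s}(y)$ thus tends boundedly to

$$
W_\infty(y)=\operatorname{Var}h(y+\sin\theta).
$$

For a symmetric continuous step law of variance $1/2$, the mean ladder height is $1/2$ [10]. The renewal theorem then gives $W_\infty(y)\to4\operatorname{Var}(\sin\theta)=2$ as $y\to\infty$.

**Lemma 3.** *Let $32\le s<t$ and $\omega_s=(t/(t-s))^{3/4}$, with $\omega_s=1$ for $t=\infty$. Then*

$$
\int W_{t,s}\,|\hat\mu(A_1)|^2\Big(1+\frac{A_1^2}{s^3}+\frac{A_2^2}{s^4}\Big)d\nu_s\le C\omega_s\,s^{-3/2}I_\mu(s^{-3/2}).
$$

*Proof.* Let $G=\max_jx_j/\sqrt s$, and define $G'$ likewise. The bracket is at most $C(1+G^4+G'^4)$. By symmetry it suffices to keep $1+G^4$.

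Fix the path $x$ and integrate over $x'$, imposing non-negativity only on its first half. By (12) and (11), this gives at most $Cs^{-1}I_\mu(s^{-3/2})$.

Let $T$ be the first time at which $X$ is negative. It remains to show that

$$
\mathbb E[W_{t,s}(X_s)(1+G^4);\,T>s]\le C\omega_ss^{-1/2}.
$$

Burkholder's inequality gives $\mathbb E[G^8;T>s]\le Cs^{-4}\,\mathbb E\min(s,T)^4\le Cs^{-1/2}$. Also $\mathbb E[W_{t,s}^2;T>s]\le C\omega_s^2s^{-1/2}$. For $s\le t/2$ this follows from the first bound in (13). For $s>t/2$ it follows from the second, together with the density bound on $\rho_s$. The Cauchy–Schwarz inequality completes the proof, and the case $t=\infty$ follows by taking the limit. ∎

**Lemma 4.** *There is a constant $L$ with the following property. Restrict $\nu_s$ to*

$$
E_s=\{1\le y\le L\sqrt s,\quad s^2\le A_2\le Ls^2\}.
$$

*For all large $s$, the variable $A_1$ then has density at least $cs^{-3}$ on $[-s^{3/2},s^{3/2}]$.*

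*Proof.* Choose Lipschitz profiles $\varphi_1,\varphi_2$ on $[0,1]$ that vanish at 0, are positive elsewhere and equal 1 on $[\frac12,1]$. Choose them with equal integrals and with $\Delta=\int(\varphi_1^2-\varphi_2^2)>0$. Let $H$ be a large constant.

Require $x_j$ to stay non-negative and within $\sqrt s$ of $H\sqrt s\,\varphi_1(j/s)$ for $j\le s/2$. Require the same of $x'_j$, with $\varphi_2$, for all $j\le s$. A rescaled walk conditioned to stay positive converges to the Brownian meander [13], which charges every such tube. Each requirement therefore has probability at least $c_Hs^{-1/2}$.

Let $|a|\le s^{3/2}$. The conditions $x_s=x'_s$ and $A_1=a$ prescribe the displacement and the area of the remaining piece of $x$, both measured from its starting point. For large $s$ these values are $O(\sqrt s)$ and $O(s^{3/2})$, with constants independent of $H$. Their joint density is thus at least $c_0s^{-2}$, with $c_0$ independent of $H$.

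If this piece strays more than $\Lambda\sqrt s$ from its start, then one of its halves strays more than $\Lambda\sqrt s/2$ from its own start. Apply Kolmogorov's inequality to that half and $g_n\le Cn^{-2}$ to the other. Such pieces contribute at most $C\Lambda^{-2}s^{-2}$ to the density. Fix $\Lambda$ so that this is below $c_0s^{-2}/2$.

All other pieces are non-negative once $H>\Lambda+2$. They give $y=(H+O(1))\sqrt s$ and $A_2=s^2(H^2\Delta/2+O(H\Lambda))$. For large $H$ and a suitable $L$, the pair lies in $E_s$. ∎

### 5.2. Proof of Theorem 2

Apply Lemma 3 with $\mu=\delta_0$. The $s$th term of (5) is at most

$$
C\omega_s\,s^{-3/2}\min(1,\sigma^2s^4+b^2s^3). \tag{15}
$$

The terms with $s<32$ are $O(\sigma^2+b^2)$. Since $\sum_{t/2<s<t}\omega_s\le Ct$, the factor $\omega_s$ changes the sum of (15) only by a constant factor. Splitting the sum at $s_*$ gives the upper bound in (a).

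The tails of the sum are small uniformly in $t$, so $\gamma_t\to\gamma_\infty$. The bound $\gamma_t\le C(|\sigma|^{1/4}+|b|^{1/3})$ near the origin and Kolmogorov's criterion give tightness of the Gaussian fields $Z_t$.

For the lower bound, keep only $\epsilon s_*/2\le s\le\epsilon s_*$, with $\epsilon$ a small constant. Keep the part of $E_s$ where $s^{3/2}/2\le|A_1|\le s^{3/2}$ and $\sigma bA_1\ge0$. By Lemma 4 it has measure at least $cs^{-3/2}$. On this set (14) applies, and

$$
\tfrac12(|\sigma|s^2+|b|s^{3/2})\le|\lambda\cdot A|\le1 .
$$

Summing over $s$ proves (a).

For (b), join $x$ to the reversal of $x'$. This identifies $\nu_s$ with non-negative bridges of $2s$ steps. Almost surely, exactly one cyclic shift of the steps of a bridge is non-negative. The mass of $\nu_s$ is therefore the density of $X_{2s}$ at 0 divided by $2s$, which is asymptotic to $s^{-3/2}/(2\sqrt{2\pi})$.

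Caravenna and Chaumont [14] proved that such bridges converge to $e$ under diffusive rescaling. Their theorem applies to centred steps of finite variance with a density that has a bounded convolution power, as $r$ does. Under the normalised $\nu_s$, it gives $(A_1/s^{3/2},A_2/s^2)\to(\mathcal A_1,\mathcal A_2)$ in law and $W_\infty(y)\to2$ in probability. Put $u=\epsilon^2s$. Dominated convergence, justified by (15), yields (10).

For (c) we use a standard theorem [15]. A continuous centred Gaussian process whose increments have variance $|\delta|^{2H+o(1)}$ as $\delta\to0$, with $0<H<1$, almost surely has a graph of dimension $2-H$. By (a), $H=1/8$ along $\sigma$ and $H=1/6$ along $b$. ∎

## 6. Fractality under experimental conditions

### 6.1. The initial ensemble

An experiment measures the incoherent average over the quasimomenta of the cloud. Let $k\tau_0(\beta-\beta_0)$ have a compactly supported distribution $\mu$. By Theorem 1, the rescaled increments of the averaged survival probability converge to

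$$
Z_t^\mu(\sigma)=\int[Z_t(\sigma,b)-Z_t(0,b)]\,\mu(db).
$$

By (5), the increments of this Gaussian process have variance

$$
\gamma_t^\mu(\sigma)=2\sum_{s}\int W_{t,s}\,|\hat\mu(A_1)|^2\,[1-\cos(\sigma A_2)]\,d\nu_s . \tag{16}
$$

**Theorem 3.** *Let $t\le\infty$, and suppose that $s_*=\min(t,|\sigma|^{-1/2})$ is finite and exceeds an absolute constant. Then, uniformly over all $\mu$ supported in a given bounded interval,*

$$
\gamma^\mu_t(\sigma)\asymp\sigma^2s_*^{7/2}\,I_\mu(s_*^{-3/2}).
$$

*In particular, for $|\sigma|\ge t^{-2}$,*

$$
\gamma_t^\mu(\sigma)\asymp|\sigma|^{1/4}\,I_\mu(|\sigma|^{3/4}). \tag{17}
$$

*If $\mu$ has correlation dimension $d$, meaning that $I_\mu(\delta)=\delta^{d+o(1)}$, then the graph of $Z^\mu_\infty$ almost surely has dimension*

$$
\boxed{D_{\rm f}=\frac{15-3d}{8}.} \tag{18}
$$

*Proof.* By Lemma 3, the $s$th term of (16) is at most

$$
C\omega_s\min(1,\sigma^2s^4)\,s^{-3/2}I_\mu(s^{-3/2}).
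$$

As before, and using (11), we may drop $\omega_s$. For $s\le s_*$, (11) gives $I_\mu(s^{-3/2})\le C(s_*/s)^{3/2}I_\mu(s_*^{-3/2})$. For $s>s_*$ we use the monotonicity of $I_\mu$. Both ranges sum to at most the claimed bound. The terms with $s<32$ are $O(\sigma^2)$, and they are absorbed because $I_\mu(\delta)\ge c\delta$ for $\delta\le1$.

For the lower bound, positivity of the Fejér kernel gives

$$
\int_{-R}^R|\hat\mu(a)|^2da\ge R\iint\Big(\frac{\sin(R(b-b')/2)}{R(b-b')/2}\Big)^2\mu(db)\,\mu(db')\ge cR\,I_\mu(1/R).
$$

Take $R=s^{3/2}$, and apply Lemma 4 and (14) for $\epsilon s_*/2\le s\le\epsilon s_*$. Each of these terms is at least $c\sigma^2s^{5/2}I_\mu(s^{-3/2})$, and their sum gives the lower bound.

Finally, (17) gives $2H=(1+3d)/4$, and (18) follows from [15]. ∎

A distribution with a bounded density has $d=1$, so $D_{\rm f}=3/2$. Averaging lowers the dimension, but no distribution can bring it below this value, since $I_\mu(\delta)\ge c\delta$.

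Theorem 3 also locates the crossovers. Take a uniform cloud with $\ell=k\tau_0\Delta\beta$ satisfying $t^{-3/2}\ll\ell\ll1$. Then $I_\mu(\delta)\asymp\min(1,\delta/\ell)$, and there are three ranges of $\sigma=k^2\delta\tau$.

| Range | Increment variance | Corresponding dimension |
|---|---|---|
| $\ell^{4/3}\ll\sigma\ll1$ | $\sigma^{1/4}$ | 15/8 |
| $t^{-2}\ll\sigma\ll\ell^{4/3}$ | $\sigma/\ell$ | 3/2 |
| $\sigma\ll t^{-2}$ | $\sigma^2t^2/\ell$ | 1 |

The fractal range spans a factor of order $t^2$ in $\delta\tau$. The relative size of the fluctuations is of order $k^{-1/2}$ and does not decay with $t$.

### 6.2. A pulse sequence without artificial phases

The phases $\phi_n$ are a modelling device. The same increment variance arises with the exact atomic dispersion if the pulse times and lattice positions follow a fixed random sequence. Both kinds of modulation have been realised with cold atoms [16].

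**Proposition 4.** *Fix $\beta$, and let the $j$th step be*

$$
U_j=K\exp\big[-i(\tau_j+\delta\tau)(\hat n+\beta)^2/2-i\xi_j\hat n\big].
$$

*Let all $\tau_j$ and $\xi_j$ be independent, with $\tau_j$ uniform on an interval of length $4\pi$ and $\xi_j$ uniform on $[0,2\pi)$. Use the same sequence for every $\delta\tau$. Then, for fixed $t\ge3$,*

$$
\lim_{k\to\infty}\frac{k}{q_t^2}\,\mathbb E\big[P_t(\delta\tau=\sigma/k^2)-P_t(\delta\tau=0)\big]^2=\gamma_t(\sigma,0).
$$

*Proof.* The identity (6) still holds. Terms $Y_s$ and $Y_{s'}$ with $s<s'$ are orthogonal: averaging over the last $\xi$ in $Y_{s'}$ forces $n_{s'}=m_{s'}$, where $B$ vanishes.

For $s=s'$, consider the two forward sites $n,n'$ and the two conjugate sites $m,m'$ at one time. Averaging over $\xi_j$ forces $n+n'=m+m'$. Averaging over $\tau_j$ then forces $n^2+n'^2=m^2+m'^2$. Hence $\{n,n'\}=\{m,m'\}$.

The second moment is therefore the sum of section 4, restricted to permutations that preserve the time index. Lemma 2 and Steps 1–3 with $N=2$ apply to each permutation separately. The only permutation that contributes, the exchange in Step 3, preserves the time index. The scan has $\lambda=(\sigma,\sigma\beta/k)$, and the derivative bounds make the second component negligible. ∎

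For this sequence we have proved the variance law, with exponent $1/4$ between the scales $t^{-2}$ and 1. This is the quantity measured by the variance method of [1]. We have not proved Gaussianity for it.

## 7. Conclusions

For the strongly kicked random-phase rotor, we have derived fractal fluctuations of the survival probability directly from the quantum evolution. Equation (10) is a scaling law in both the period and the quasimomentum, with no adjustable constants. Equations (17) and (18) give the effect of an arbitrary initial ensemble of width $O(1/k)$ in quasimomentum. The dimension along the period is 15/8 for a sharp quasimomentum and 3/2 for a smooth cloud. Neither dynamical localisation nor a mixed phase space is required.

Two problems are not settled here. We expect the same limit for the periodic rotor with $\phi_n=0$ at typical $\tau_0$, but our proof needs the independent phases. Our order of limits also excludes the crossover to localisation at $t\sim k^2$, beyond which the simulations of [1] were made.
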